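\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{^{\top}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{On the multidimensional Steklov--Lyapunov system and the motion of a particle on the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n=2k+1$ we give a rational Poisson map which takes the Steklov--Lyapunov system on $so(n)\ltimes so(n)$ to a particle with internal variables on the Grassmannian $\Gr(k,n)$. It is defined on an invariant dense open part of every coadjoint orbit on which the impulsive force has maximal rank. On the orbits $T^*(SO(2k+1)/U(k))$ the particle obeys Newton's equation with a quartic potential, and for $n=3$ this is Tsiganov's theorem. Off a discriminant we determine the real image of the map, prove that the map is a covering with at most $4^k$ sheets, and invert it explicitly. In even dimension the Steklov--Lyapunov system is a coisotropic reduction of the particle system. A second Poisson map takes the Steklov system on $so(n)\oplus so(n)$ to a particle on the Grassmannian, and gives Newton equations for the Steklov top on $so(4)$.
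\end{abstract}

\section{Introduction}

The Kirchhoff equations on the Lie algebra $so(n)\ltimes so(n)$ are
\begin{equation}\label{kirch}
\dot M=[M,H_M]+[P,H_P],\qquad \dot P=[P,H_M].
\end{equation}
Here $M$ and $P$ are real skew-symmetric $n\times n$ matrices, $n\ge3$, and the gradients $H_M,H_P$ refer to the form $\langle\xi,\eta\rangle=-\frac12\tr\xi\eta$. We write $\cM$ for the space of pairs $(M,P)$. The equations read $\dot f=\{H,f\}$ for the Lie--Poisson bracket
\begin{equation}\label{LP}
\{f,h\}=\langle M,[f_M,h_M]\rangle+\langle P,[f_M,h_P]+[f_P,h_M]\rangle .
\end{equation}

The Steklov--Lyapunov case depends on a real symmetric matrix $A$. Its Hamiltonian is
\begin{equation}\label{HA}
H_A(M,P)=\tfrac12\langle\Omega,\Omega\rangle+\tfrac14\tr(APAP),\qquad \Omega=M+\tfrac12(AP+PA).
\end{equation}
For $n=3$ and $A=\diag(a_1,a_2,a_3)$, identify the matrices $M,P$ with vectors $M,2p$. Then (\ref{kirch}) describes a rigid body in an ideal fluid, and
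\[
2H_A=|M|^2-2(M,Ap)+|\mathbf Cp|^2+2(p,M)\tr A,\quad \mathbf C=\diag(a_2-a_3,a_3-a_1,a_1-a_2),
\]
is Lyapunov's Hamiltonian up to a Casimir function.

The systems with $n>3$ were found by Bolsinov and Fedorov \cite{BF92}; see also \cite{Fe00,Sk}. Put
\[
Z=M-\tfrac12(AP+PA),\qquad F(\lambda)=Z+\lambda P,\qquad Q(\lambda)=\lambda-A .
\]
The equations of motion become $\dot P=[P,Z]+[P^2,A]$ and $\dot Z=ZPA-APZ$, that is,
\begin{equation}\label{flow}
\dot F=QPF-FPQ=-NF-FN\T,\qquad N=Z+AP .
\end{equation}
The first form shows that $Q^{-1}F$ evolves isospectrally, and its spectral invariants are known to be in involution \cite{BF92,Sk}. The second shows that the pencil $F(\lambda)$ evolves by congruences independent of $\lambda$.

For $n=3$, K\"otter \cite{Ko} separated the variables. Tsiganov \cite{Ts04} showed that behind this separation lies a Poisson map
\begin{equation}\label{ts}
x=\frac{(M-\mathbf Bp)\times p}{|(M-\mathbf Bp)\times p|},\qquad J=M+\mathbf C\,[x,x\times p]_+ ,
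\end{equation}
where $\mathbf B=\tr A-A$ and $[y,z]_+=(y_2z_3+y_3z_2,\,y_3z_1+y_1z_3,\,y_1z_2+y_2z_1)$. It takes the body to a particle on the sphere in a quartic potential. The inverse map is described in \cite{Ts12} by two quadratic equations. Fedorov and Basak \cite{FB} derived K\"otter's inversion formula geometrically.

For $n>3$ the closest work is that of Bolsinov and Fedorov \cite{BF}. They represent $(Z,P)$ by triplets of rectangular matrices, obtain a Lax matrix of Gaudin type on certain subvarieties of the orbits, and separate the variables in rank two. In their approach the body is a reduction of a system on a larger space. To our knowledge, no analogue of (\ref{ts}) has been given on the orbits of maximal rank.

Our aim is to construct this analogue in all dimensions and to describe it globally. The main results are Propositions \ref{main} and \ref{newton} (the map and the Newton equation), Proposition \ref{inverse} (the image and the inverse), and Proposition \ref{stek} (the Steklov system).

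Throughout, $k=[n/2]$, $|C|^2=\tr CC\T$ for a rectangular matrix $C$, and a scalar added to a matrix stands for a multiple of the identity.

\section{The K\"otter plane}

We identify a point of $\Gr(k,n)$ with an orthogonal projector $\rho$ of rank $k$. Let $\cC$ be the set of triples $(M,P,\rho)$ such that
\[
(1-\rho)Z(1-\rho)=(1-\rho)P(1-\rho)=0,\qquad \rank P=2k .
\]
It is an open subset of a vector bundle over $\Gr(k,n)$. Let $\pr:\cC\to\cM$ be the projection.

Choose a frame $g=(X,X_\perp)\in SO(n)$ with $\rho=XX\T$. In this frame
\begin{equation}\label{blocks}
g\T Ag=\blk ab{b\T}d,\quad g\T Pg=\blk KB{-B\T}0,\quad g\T Zg=\blk{K_0}{B_0}{-B_0\T}0 .
\end{equation}
The upper left blocks have size $k$, and $\rank P=2k$ means $\rank B=k$. We put $B(\lambda)=B_0+\lambda B$.

For odd $n$, let $\kappa(\lambda)=\kappa_0+\dots+\kappa_k\lambda^k$ be the vector of signed principal Pfaffians of $F(\lambda)$ of order $2k$. Thus $F\kappa=0$ and $\operatorname{adj}F=\kappa\kappa\T$. Let $\Lambda=(\kappa_0,\dots,\kappa_k)$. Define $\cM_*\subset\cM$ by $\rank P=2k$ together with the following condition:
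\begin{itemize}
\item for $n=2k+1$, $\rank F(\lambda)=2k$ for all $\lambda\in\mathbb C$;
\item for $n=2k$, the Pfaffian of $F(\lambda)$ has $k$ distinct roots.
\end{itemize}
By (\ref{flow}), this dense open set is invariant under the motion.

\begin{prop}\label{plane}
If $n=2k+1$, then $\cM_*=\{\det\Lambda\T\Lambda\ne0\}$. Over this set $\pr$ is a diffeomorphism, with inverse
\begin{equation}\label{rho}
\rho=1-\Lambda(\Lambda\T\Lambda)^{-1}\Lambda\T .
\end{equation}
If $n=2k$, then $\pr$ is a fibre bundle over $\cM_*$. Its fibres have dimension $k$ and are products of real and complex projective lines.
\end{prop}

\begin{proof}
We use the Jordan--Kronecker theorem \cite{Th}. A complex skew-symmetric pencil is congruent to a direct sum of blocks of two kinds. A Jordan block is generically nondegenerate and degenerates at one point of $\mathbb C\cup\{\infty\}$. A Kronecker block has size $2m+1$, zero diagonal blocks, and off-diagonal block $(1_m,0)+\lambda(0,1_m)$.

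For odd $n$, a pencil from $\cM_*$ has corank one everywhere, so it is a single Kronecker block. For this block the nonzero components of $\kappa$ are $\pm1,\pm\lambda,\dots,\pm\lambda^k$. Hence the $\kappa_i$ are independent and span a subspace isotropic for $Z$ and $P$. Every $(k+1)$-dimensional subspace isotropic for $F(\lambda)$ contains $\ker F(\lambda)$, so this subspace is unique. Conversely, if the $\kappa_i$ are independent, then $\kappa_k\neq0$ and $\kappa(\lambda)$ never vanishes, so $(M,P)\in\cM_*$.

For even $n$, the kernels of $F(\lambda)$ at the roots of the Pfaffian are $k$ two-dimensional eigenspaces of $P^{-1}Z$. They are mutually orthogonal for the symplectic form $P$, and they depend smoothly on $(M,P)$. A $k$-dimensional subspace is isotropic for $Z$ and $P$ exactly when it is Lagrangian for $P$ and invariant under $P^{-1}Z$. It is then a sum of lines, one in each eigenspace. Each real root contributes $\mathbb{RP}^1$, and each conjugate pair contributes $\mathbb{CP}^1$.
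\end{proof}

For $n=3$, formula (\ref{rho}) gives $\rho=xx\T$ with K\"otter's vector $x$ from (\ref{ts}).

\section{The Poisson map}

We first describe the internal variables of the particle. Write $m\in so(n)$ as $\blk KB{-B\T}D$. The block $D$ is the moment map of the subgroup $SO(n-k)$, which acts freely where $\rank B=k$. On the level $D=0$, its orbits are the connected components of the fibres of
\[
m\mapsto(K,R),\qquad R=BB\T .
\]
For odd $n$ these fibres are connected. Let $\cW$ be the set of pairs $(K,R)$ with $K\in so(k)$ and $R$ symmetric positive definite.

For skew $\xi$ and symmetric $\sigma$, the functions $K_\xi=\langle K,\xi\rangle$ and $R_\sigma=\frac12\tr\sigma R$ have gradients $\blk\xi000$ and $\blk0{\sigma B}{-B\T\sigma}0$. At $D=0$ the bracket $\langle m,[\nabla f,\nabla h]\rangle$ therefore reduces to
\begin{equation}\label{W}
\{K_\xi,K_\eta\}=K_{[\xi,\eta]},\qquad \{K_\xi,R_\sigma\}=R_{[\xi,\sigma]},\qquad \{R_\sigma,R_\tau\}=\tr(K\sigma R\tau).
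\end{equation}
This makes $\cW$ a Poisson manifold. Quadratic brackets of this kind are familiar from Olshanski's centralizer construction of twisted Yangians \cite{Mo}.

Let $\varepsilon^2=0$, and write $f=f^0+\varepsilon f^1$ for quantities in $\mathbb R[\varepsilon]$. A point of $\cM$ is a matrix $m=P+\varepsilon M$, and (\ref{LP}) is the Lie--Poisson bracket of $so(n,\mathbb R[\varepsilon])$ for the pairing $\langle\cdot,\cdot\rangle^1$. For functions on $so(n)$ evaluated at $m$, it gives
\begin{equation}\label{lift}
\{f^1,h^1\}=\{f,h\}^1,\qquad\{f^1,h^0\}=\{f,h\}^0,\qquad\{f^0,h^0\}=0 .
\end{equation}
The same rule, applied to functions of $(K+\varepsilon K',R+\varepsilon R')$, defines a Poisson bracket on $T\cW=\{(K,R,K',R')\}$.

This bracket is the reduction of (\ref{LP}) at $D=0$ by the group $SO(n-k,\mathbb R[\varepsilon])$. The action is free and proper, being the tangent prolongation of a free action of a compact group. Let $\cO\subset\cM$ be a coadjoint orbit with $\rank P=2k$. By the Marsden--Weinstein theorem \cite{MW}, the set $\cO\cap\{D=0\}$ is mapped onto a union $\Sigma_\cO$ of symplectic leaves of $T\cW$. The symplectic form $\omega_\cO$ restricts on this set to the pull-back of the form $\omega_\Sigma$ of $\Sigma_\cO$, and
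\[
\dim\Sigma_\cO=\dim\cO-2(n-k)(n-k-1).
\]

Next, the cotangent bundle of the Stiefel manifold $V_{n,k}$ consists of the pairs of $n\times k$ matrices $(X,\Pi)$ with $X\T X=1$ and $X\T\Pi$ skew. Its symplectic form is $\dd\theta$, where
\begin{equation}\label{theta}
\theta=\tr\Pi\T\dd X=-\langle J,\dd g\,g^{-1}\rangle,\qquad J=X\Pi\T-\Pi X\T .
\end{equation}
The angular momentum $J$ is an arbitrary skew matrix with $(1-\rho)J(1-\rho)=0$, and it determines $\Pi$.

The group $O(k)$ acts freely on $T^*V_{n,k}\times T\cW$, by right multiplication of $X,\Pi$ and by conjugation of $K,R,K',R'$. Its moment map is $K'-X\T JX$. The phase space of the particle is the reduced Poisson manifold
\[
\cN=\{(X,J,K,R,K',R'):\ K'=X\T JX\}/O(k).
\]
This is the Sternberg--Weinstein construction \cite{St,We} for the tautological bundle over $\Gr(k,n)$. Replacing $T\cW$ by $\Sigma_\cO$ gives a union $\cN_\cO$ of symplectic leaves of $\cN$, with form $\omega_\cN$. Its dimension is $2k(n-k)+\dim\Sigma_\cO$, so
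\begin{equation}\label{dim}
\dim\cN_\cO=\dim\cO\quad(n=2k+1),\qquad \dim\cN_\cO=\dim\cO+2k\quad(n=2k).
\end{equation}

We now define the map. For $(M,P,\rho)\in\cC$ put $\zeta=\frac12[A,\rho]$ and
\begin{equation}\label{J}
J=M+\tfrac12[A,[P,\rho]],\qquad \widetilde M=M+[P,\zeta].
\end{equation}
By the Jacobi identity, $J=\widetilde M+\frac12[\rho,[P,A]]$. Multiplying the blocks (\ref{blocks}) gives
\[
g\T\widetilde Mg=\blk{K'}{B'}{-B'^{\top}}0,\qquad g\T Jg=\blk{K'}{J_\perp}{-J_\perp\T}0,
\]
where
\begin{equation}\label{prime}
\begin{gathered}
K'=K_0+\tfrac12(aK+Ka)+Bb\T-bB\T,\\
B'=B_0+\tfrac12(aB+Bd),\qquad J_\perp=B_0+Bd+\tfrac12Kb .
\end{gathered}
\end{equation}
Define $R+\varepsilon R'=(B+\varepsilon B')(B+\varepsilon B')\T$. With $w=J_\perp-\frac12Kb=B_0+Bd$, this reads
\begin{equation}\label{RR}
R=BB\T,\qquad R'=wB\T+Bw\T-BdB\T+\tfrac12(aR+Ra).
\end{equation}
The collection $(X,J,K,R,K',R')$ does not depend on $X_\perp$, and a change of $X$ is the action of $O(k)$. So we have a map
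\[
\psi:\cC\to\cN .
\]
On $\cN$ we consider the Hamiltonian
\begin{equation}\label{Ht}
\widetilde H=\tfrac12\bigl|J_\perp+\tfrac12Kb\bigr|^2+H_a(K',K)+\tfrac12\tr\bigl(aR'+bb\T R\bigr).
\end{equation}
The middle term is the $k$-dimensional Hamiltonian (\ref{HA}) with the matrix $a=X\T AX$. Thus the particle carries a smaller Steklov--Lyapunov top, whose parameters depend on its position.

\begin{prop}\label{forms}
Let $\cO$ be a coadjoint orbit with $\rank P=2k$, and let $\cC_\cO=\pr^{-1}(\cO\cap\cM_*)$. Then $\psi(\cC_\cO)\subset\cN_\cO$, and on $\cC_\cO$
\[
\psi^*\omega_\cN=\pr^*\omega_\cO,\qquad \widetilde H\circ\psi=H_A\circ\pr .
\]
\end{prop}

\begin{proof}
If the orbit is parametrized by $m=hm_0h^{-1}$, its symplectic form is $-\dd\langle m_0,h^{-1}\dd h\rangle^1$. Replace $h$ by $Gh$. It follows that, for smooth families related by $m=Gm'G^{-1}$,
\begin{equation}\label{gauge}
m^*\omega_\cO=m'^*\omega_\cO-\dd\langle m,\dd G\,G^{-1}\rangle^1 .
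\end{equation}
Choose the frame $g$ smoothly near a given point, and take $m=P+\varepsilon M$ and $G=(1+\varepsilon\zeta)g$. Then $m'=g\T(P+\varepsilon\widetilde M)g$ lies in $\cO\cap\{D=0\}$, and its image in $T\cW$ is $(K,R,K',R')$. Hence $\psi(\cC_\cO)\subset\cN_\cO$, and the first term on the right of (\ref{gauge}) is the pull-back of $\omega_\Sigma$.

Put $\xi=\dd g\,g^{-1}$. Then $\dd\rho=[\xi,\rho]$ and $\dd G\,G^{-1}=\xi+\varepsilon(\dd\zeta+[\zeta,\xi])$. Therefore
\begin{align*}
\langle m,\dd G\,G^{-1}\rangle^1&=\langle M,\xi\rangle+\bigl\langle P,\tfrac12[A,[\xi,\rho]]+[\zeta,\xi]\bigr\rangle\\
&=\bigl\langle M+\tfrac12[\rho,[P,A]]+[P,\zeta],\,\xi\bigr\rangle=\langle J,\xi\rangle=-\theta .
\end{align*}
So $\pr^*\omega_\cO$ is the pull-back of $\omega_\Sigma+\dd\theta$, which is the first identity.

For the second, put $v=J_\perp+\frac12Kb=w+Kb$. The matrix $\Omega=Z+AP+PA$ has blocks
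\[
\Omega_{11}=K'+\tfrac12(aK+Ka),\qquad\Omega_{12}=v+aB,\qquad\Omega_{22}=b\T B-B\T b .
\]
The two terms of (\ref{HA}) are therefore
\begin{align*}
\tfrac12\langle\Omega,\Omega\rangle={}&\tfrac12\langle\Omega_{11},\Omega_{11}\rangle+\tfrac12|v|^2+\tr(avB\T)+\tfrac12\tr(a^2R)\\
&+\tfrac12\tr(bb\T R)-\tfrac12\tr(b\T Bb\T B),\\
\tfrac14\tr(APAP)={}&\tfrac14\tr(aKaK)-\tr(aKbB\T)-\tfrac12\tr(aBdB\T)+\tfrac12\tr(b\T Bb\T B).
\end{align*}
By (\ref{RR}), $\tr(awB\T)+\frac12\tr(a^2R)-\frac12\tr(aBdB\T)=\frac12\tr(aR')$. The sum of the two terms is thus (\ref{Ht}).
\end{proof}

\begin{prop}\label{main}
{\rm(a)} Let $n=2k+1$. Formulas (\ref{rho}), (\ref{J}) and (\ref{RR}) define a rational Poisson map $\psi:\cM_*\to\cN$, which is a local symplectomorphism on each symplectic leaf. It takes the Steklov--Lyapunov flow to the flow of $\widetilde H$, with the same time.

{\rm(b)} Let $n=2k$, and let the orbit $\cO$ meet $\cM_*$. Then $\psi$ immerses $\cC_\cO$ in $\cN_\cO$ as a coisotropic submanifold of codimension $k$, whose characteristic leaves are the fibres of $\pr$. The flow of $\widetilde H$ is tangent to it and projects to the Steklov--Lyapunov flow on $\cO$.
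\end{prop}

\begin{proof}
(a) We identify $\cM_*$ with its preimage in $\cC$ by Proposition \ref{plane}. The restriction of $\psi$ to $\cO\cap\cM_*$ preserves the symplectic forms, and by (\ref{dim}) its source and target have equal dimension. It is therefore a local symplectomorphism. A smooth map which takes each leaf to a leaf by a local symplectomorphism is Poisson. Finally, $H_A=\widetilde H\circ\psi$.

(b) A vector in the kernel of $\dd\psi$ fixes $\rho$, so we may keep $g$ fixed. The blocks $K',J_\perp,K,B$ are coordinates on the fibre of $\cC$ over $\rho$, and only $B$ can vary. Differentiating (\ref{RR}) gives
\[
\delta B\,B(\lambda)\T+B(\lambda)\,\delta B\T=0\qquad\text{for all }\lambda .
\]
Put $C=\delta B\,B\T$ and $E=B_0B^{-1}$. Then $C$ is skew and $CE\T=EC$. The spectrum of $E$ is simple, because $\det B(\lambda)$ is the Pfaffian of $F(\lambda)$ up to sign. In an eigenbasis of $E$, the tensor $C$ is both diagonal and skew. Hence $C=0$, and $\psi$ is an immersion.

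By Proposition \ref{plane} and (\ref{dim}), the codimension is $k$. By Proposition \ref{forms}, the kernel of the induced form is the tangent space to the fibres of $\pr$, which also has dimension $k$. So the submanifold is coisotropic. On it $\widetilde H=H_A\circ\pr$ is constant along the characteristic leaves, which gives the last assertion.
\end{proof}

Proposition \ref{dense} below shows that, for odd $n$, the set $\cM_*$ is dense in every orbit with $\rank P=2k$.

Let $I\in so(2k+1)$ have rank $2k$ and satisfy $I^3=-I$. For $\alpha>0$ and real $\beta$, let $\cO_{\alpha\beta}$ be the orbit through $P=\alpha I$, $M=\beta I$. It is diffeomorphic to $T^*(SO(2k+1)/U(k))$. For $n=3$, every orbit with $p\ne0$ has this form.

\begin{prop}\label{newton}
The map $\psi$ is a local symplectomorphism from $\cO_{\alpha\beta}\cap\cM_*$ to $T^*\Gr(k,2k+1)$ with its canonical symplectic form. It takes $H_A$ to
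\begin{equation}\label{HN}
\widetilde H=\tfrac12\langle J,J\rangle+\alpha\beta\tr(A\rho)+\tfrac12\alpha^2\tr(A^2\rho-A\rho A\rho).
\end{equation}
Consequently the projector (\ref{rho}) obeys the Newton equation
\begin{equation}\label{NE}
\bigl[\rho,\ \ddot\rho+2\alpha\beta A+\alpha^2(A^2-2A\rho A)\bigr]=0 .
\end{equation}
\end{prop}

\begin{proof}
On this orbit $m^3=-(\alpha+\varepsilon\beta)^2m$. Suppose that $D=0$, and denote the other blocks of $m$ by $K_\varepsilon,B_\varepsilon$. The lower right and upper right blocks of the identity are
\[
B_\varepsilon\T K_\varepsilon B_\varepsilon=0,\qquad (K_\varepsilon^2-B_\varepsilon B_\varepsilon\T)B_\varepsilon=-(\alpha+\varepsilon\beta)^2B_\varepsilon .
\]
The matrix $B_\varepsilon$ has a right inverse over $\mathbb R[\varepsilon]$. Hence $\Sigma_\cO$ is the single point
\[
K=K'=0,\qquad R=\alpha^2,\qquad R'=2\alpha\beta .
\]
So $\cN_\cO$ is the reduction of $T^*V_{n,k}$ at zero moment, which is $T^*\Gr(k,n)$. Since $bb\T=X\T A^2X-a^2$, formula (\ref{Ht}) becomes (\ref{HN}).

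The kinetic energy is $\frac14\tr\dot\rho^2$, and the normal space to $\Gr(k,n)$ at $\rho$ consists of the symmetric matrices commuting with $\rho$. Lagrange's equation is therefore (\ref{NE}).
\end{proof}

For $n=3$, the symmetric matrix $\frac12[P,\rho]$ equals $(p\times x)x\T+x(p\times x)\T$, and (\ref{J}) is exactly (\ref{ts}). So the case $k=1$ of Proposition \ref{newton} is the theorem of \cite{Ts04}, with $x$ and $-x$ identified. For $\alpha=0$ and $\alpha\beta$ kept as a parameter, (\ref{HN}) is the Neumann system on the Grassmannian \cite{FJ}.

\section{The rational Lax matrix}

The remaining integrals are also functions on $\cN$. To see this we use the triplet representation and the Gaudin matrix of Bolsinov and Fedorov \cite{BF}. What has to be shown is that this matrix depends only on the variables of the particle.

\begin{prop}\label{lax}
Define $k\times k$ matrices
\begin{align*}
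G_{11}&=X\T Q^{-1}X,\qquad G_{12}=X\T Q^{-1}\Pi-\tfrac12K,\\
G_{22}&=\Pi\T Q^{-1}\Pi+\lambda\bigl(R-\tfrac14K^2\bigr)+R'-\tfrac12(aR+Ra)+\tfrac14(KaK-KK'-K'K),
\end{align*}
and let $L(\lambda)=\blk{G_{12}\T}{G_{22}}{-G_{11}}{-G_{12}}$. Then on $\cC$
\[
\det(\mu-Q^{-1}F)=\mu^{n-2k}\det\bigl(\mu-L(\lambda)\bigr)\circ\psi .
\]
\end{prop}

\begin{proof}
We have $\Pi=g\binom{-K'/2}{J_\perp\T}$. Put $V=g\binom{-K/2}{B\T}$ and $Y=\Pi-AV$. By (\ref{prime}), $P=XV\T-VX\T$ and $Z=XY\T-YX\T$. Hence
\[
F=U\mathbb JU\T,\qquad U=(X,\ \Pi+QV),\qquad \mathbb J=\blk01{-1}0 ,
\]
and so $\det(\mu-Q^{-1}F)=\mu^{n-2k}\det(\mu-\mathbb JU\T Q^{-1}U)$.

The blocks of $U\T Q^{-1}U$ are the $G_{ij}$. Indeed, $X\T V=-K/2$ and $V\T V=R-K^2/4$, while
\[
\Pi\T V+V\T\Pi-V\T AV=\tfrac14(KaK-KK'-K'K)+wB\T+Bw\T-BdB\T .
\]
It remains to eliminate $B$ by (\ref{RR}).
\end{proof}

For odd $n$, the image of the Poisson map $\psi$ contains an open set (Propositions \ref{inverse} and \ref{dense}), and $\cN$ is a connected analytic manifold. So the spectral invariants of $L(\lambda)$ commute with each other and with $\widetilde H$ on all of $\cN$.

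\section{The inverse map}

In this section $n=2k+1$. The polynomial
\[
\Delta(\lambda)=\kappa(\lambda)\T Q(\lambda)\kappa(\lambda)
\]
is the coefficient of $\mu$ in $\det(F+\mu Q)$, so it is conserved. Let $\cM_0$ be the invariant open set where $\Delta$ has $2k+1$ distinct roots. There $\kappa_k\neq0$, and $\kappa(\lambda)$ never vanishes, since a zero of $\kappa$ is a multiple root of $\Delta$. Hence $\cM_0\subset\cM_*$.

For a point $y\in\cN$, fix a representative and a frame $g$. Consider the pencil of symmetric matrices of size $2k+1$
\[
\cD(\lambda)=\blk{\lambda-d}{w\T}{w}{-\lambda R+\frac12(aR+Ra)-R'}=\Gamma(\lambda-\Theta),\qquad \Gamma=\blk100{-R},
\]
where $w=J_\perp-\frac12Kb$. Equations (\ref{RR}) say that
\begin{equation}\label{iso}
(B,1)\,\cD(\lambda)\,(B,1)\T=0\qquad\text{for all }\lambda .
\end{equation}
Given a real solution $B$, formulas (\ref{prime}) determine $B_0$ and $K_0$. So the points of $\cC$ over $y$ correspond one-to-one to the real solutions of (\ref{iso}), by
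\begin{equation}\label{inv}
P=g\blk KB{-B\T}0g\T,\qquad M=J-\tfrac12[A,[P,\rho]] .
\end{equation}

At such a point, a unimodular congruence takes $\cD$ to $\blk{\lambda-d}{B(\lambda)\T}{B(\lambda)}0$. The determinant of this matrix is $(-1)^k\nu\T(\lambda-d)\nu$, where $\nu$ is the vector of signed maximal minors of $B(\lambda)$. Since $g\T\kappa=\pm\binom0\nu$, we obtain
\begin{equation}\label{Delta}
\Delta(\lambda)=(-1)^k\det\cD(\lambda)=\nu\T(\lambda-d)\nu .
\end{equation}
We use the middle expression to define $\Delta$ on all of $\cN$. Its leading coefficient is $\det R>0$.

Suppose that the roots $c_1,\dots,c_{2k+1}$ of $\Delta$ are distinct, with $r$ real roots and $q$ conjugate pairs. Choose nonzero vectors $z_i\in\ker\cD(c_i)$, real for real roots and conjugate for conjugate roots. They are eigenvectors of $\Theta$ and form a $\Gamma$-orthogonal basis, so $\gamma_i=z_i\T\Gamma z_i\ne0$. By signature we mean the number of positive eigenvalues minus the number of negative ones.

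\begin{prop}\label{inverse}
Such a point $y$ belongs to the image of $\psi$ if and only if $\cD(\lambda)$ has signature $\pm1$ for every real $\lambda$ with $\Delta(\lambda)\ne0$. It then has exactly $2^{r+q-1}\le4^k$ preimages. They are given by (\ref{inv}) with $B\T=U_1U_2^{-1}$, where
\begin{equation}\label{u}
\binom{U_1}{U_2}=(u,\Theta u,\dots,\Theta^{k-1}u),\qquad u=\sum_{i=1}^{2k+1}\frac{z_i}{\sqrt{\gamma_i\Delta'(c_i)}} .
\end{equation}
Here $U_2$ has size $k\times k$, and the square roots are chosen in all ways that make $u$ real, up to a common sign. The map $\psi:\cM_0\to\psi(\cM_0)$ is a finite covering of an open subset of $\cN$.
\end{prop}

Over $\mathbb C$, the count of $4^k$ maximal isotropic subspaces of a pencil of quadrics is due to Reid \cite{Re}; see \cite{Wa} for other fields. We include the argument because we need the formula and the real criterion.

\begin{proof}
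The signature of $\cD(\lambda)$ is $-1$ near $-\infty$ and $+1$ near $+\infty$. It jumps by $2\operatorname{sgn}\gamma_i$ at a real root $c_i$. It therefore stays in $\{\pm1\}$ exactly when these signs alternate and the last is positive, that is, when
\begin{equation}\label{sign}
\gamma_i\Delta'(c_i)>0\quad\text{at every real root.}
\end{equation}
These products cannot all be negative, because the sums of $\operatorname{sgn}\gamma_i$ and of $\operatorname{sgn}\Delta'(c_i)$ over the real roots are both equal to $1$.

The form $\Gamma$ is positive on the first $k+1$ coordinates. So every real $k$-dimensional $\Gamma$-isotropic subspace is the column span of a unique matrix $(B,1)\T$. Thus the solutions of (\ref{iso}) are the real $k$-dimensional subspaces $W$ isotropic for both $\Gamma$ and $\Gamma\Theta$.

Let $W$ be such a subspace. Its $\Gamma$-orthogonal complement has dimension $k+1$ and contains $W$ and $\Theta W$. Hence the requirements $\Theta u\in W,\dots,\Theta^{k-1}u\in W$, imposed in turn on $u\in W$, cost at most one dimension each. Let $u\ne0$ satisfy them all. The vectors $u,\dots,\Theta^{k-1}u$ are independent. Otherwise they would span an invariant subspace of $W$, and some $z_i$ would be isotropic. So they form a basis of $W$.

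With $u=\sum u_iz_i$, the isotropy of $W$ now reads
\[
\sum_i\gamma_iu_i^2c_i^{\,l}=0,\qquad l=0,\dots,2k-1 .
\]
The solutions of this Vandermonde system are $\gamma_iu_i^2=e/\Delta'(c_i)$ with a constant $e$. Here $e\neq0$ because $u\neq0$. Looking at the real roots, we see that $e$ is real and that all the products $\gamma_i\Delta'(c_i)$ at these roots have the sign of $e$. Hence $e>0$ and (\ref{sign}) holds. After rescaling, $u$ has the form (\ref{u}).

Conversely, under (\ref{sign}) there are $2^{r+q}$ real vectors (\ref{u}). Each is cyclic for $\Theta$ and solves the Vandermonde system, so it generates an isotropic subspace $W$. An element of $W$ has the form $f(\Theta)u$ with $\deg f<k$, and its image under $\Theta^{k-1}$ lies in $W$ only if $f$ is constant. Thus $W$ determines $u$ up to sign, and there are $2^{r+q-1}$ solutions. By (\ref{Delta}), the corresponding points lie in $\cM_0$.

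Finally, condition (\ref{sign}) is open. The formulas give smooth local sections of $\psi$, which are distinct and exhaust the fibres. Since $\dim\cM=\dim\cN=2kn$, the map is a covering.
\end{proof}

The Steklov--Lyapunov flow is complete, since the conserved quantities $\langle P,P\rangle$ and $H_A$ bound $P$ and $M$. So every trajectory of the particle which starts in $\psi(\cM_0)$ comes from exactly $2^{r+q-1}$ motions of the body. The numbers $c_i$ in (\ref{u}) are constant along it.

\begin{prop}\label{dense}
The set $\cM_0$ is open and dense in every coadjoint orbit $\cO$ with $\rank P=2k$.
\end{prop}

\begin{proof}
Removing from $M$ its component in $[so(n),P]$, we find a point of $\cO$ at which $M$ and $P$ commute. In a common canonical basis, suitably ordered, both matrices have zero diagonal blocks. So $\Sigma_\cO$ is not empty.

On $\cN_\cO$ the block $J_\perp$ is arbitrary. Put $J_\perp=\tau C$, where $R^{-1}CC\T$ has distinct positive eigenvalues. As $\tau\to\infty$,
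\[
\tau^{-n}\Delta(\tau\lambda)\to\lambda\det(\lambda^2R+CC\T).
\]
For large $\tau$ the roots are therefore simple and only one is real. The signature condition is then automatic, so the point has a preimage in $\cM_0$. This preimage lies in $\cO$, because $(K,R,K',R')$ determines the matrix $m'$ of (\ref{gauge}) up to conjugation by $SO(k+1,\mathbb R[\varepsilon])$. Thus the discriminant of $\Delta$ does not vanish identically on the connected analytic manifold $\cO$.
\end{proof}

For $n=3$ the criterion is simple. The eigenvalues $\lambda_1\le\lambda_2$ of $d$ are K\"otter's separation variables. A point with distinct roots of $\Delta$ lies in the image exactly when all the real roots lie in $[\lambda_1,\lambda_2]$. Necessity follows from (\ref{Delta}) and agrees with the inequalities in \cite{FB}. For sufficiency, suppose that the signature condition fails. Then $\cD(\lambda)$ is definite between two roots, hence so is $\lambda-d$, and one of these roots lies outside $[\lambda_1,\lambda_2]$.

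In particular, for $a_1<a_2<a_3$ the map (\ref{ts}) is not onto $T^*S^2$ on any orbit $\cO_{\alpha\beta}$. If $\beta\ge0$, the equilibrium $x=(1,0,0)$, $J=0$ has the root $a_1-2\beta/\alpha<a_2=\lambda_1$. If $\beta\le0$, take $x=(0,0,1)$ instead. The motions of the particle near this equilibrium do not come from any real motion of the body.

\section{The Steklov system on $so(n)\oplus so(n)$}

Let $n=2k+1$ and let $A$ be positive definite. In the variables
\[
s=P,\qquad t=A^{-1/2}ZA^{-1/2},
\]
equations (\ref{flow}) become the Euler equations $\dot s=[s,\widehat H_s]$, $\dot t=[t,\widehat H_t]$ on $so(n)\oplus so(n)$, with
\[
\widehat H=\langle s,A^{1/2}tA^{1/2}\rangle-\tfrac12\tr(As^2).
\]
For $n=3$ this is the Steklov top on $so(4)$, and the change of variables is Bobenko's \cite{Bo}. For general $n$ see \cite{Sk}. The Poisson bracket is now different from (\ref{LP}), so a different map is needed.

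On $\cM_*$, take $X$ as before and put
\[
\hat a=X\T A^{-1}X,\qquad \widehat X=A^{-1/2}X\hat a^{-1/2} .
\]
The columns of $\widehat X$ are orthonormal, and the form $t$ vanishes on their orthogonal complement. So there are unique $n\times k$ matrices $V,\widehat V$ such that
\[
s=XV\T-VX\T,\qquad t=\widehat X\widehat V\T-\widehat V\widehat X\T ,
\]
with $K_1=-2X\T V$ and $K_2=-2\widehat X\T\widehat V$ skew. Put $S_1=V\T V$, $S_2=\widehat V\T\widehat V$ and $R_i=S_i+\frac14K_i^2$. Then $(K_1,R_1)$ and $(K_2,R_2)$ are the points of $\cW$ attached in Section 3 to $s$ and $t$, written in frames extending $X$ and $\widehat X$.

Regarding $\widehat X$ as a function of $X$, define a covector $\Pi$ on $V_{n,k}$ by
\begin{equation}\label{Pi}
\tr\Pi\T\dd X=\tr\bigl(V\T\dd X+\widehat V\T\dd\widehat X\bigr).
\end{equation}
The map $X\mapsto\widehat X$ commutes with $O(k)$, so $X\T JX=K_1+K_2$. We obtain a map $\widehat\psi$ from $\cM_*$ to the reduction $\widehat\cN$ of $T^*V_{n,k}\times\cW\times\cW$ by $O(k)$ at zero moment.

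Finally, define an $n\times k$ matrix $\pi$, as a function of $(X,\Pi,K_1,K_2)$, by
\begin{equation}\label{pi}
\begin{gathered}
X\T\pi=-\tfrac12\bigl(K_1+\hat a^{1/2}K_2\hat a^{-1/2}\bigr),\\
\tr\pi\T\dd X=\tr\Pi\T\dd X-\tfrac12\tr\bigl(K_2\hat a^{1/2}\dd\hat a^{-1/2}\bigr)\quad\text{whenever }X\T\dd X=0 .
\end{gathered}
\end{equation}

\begin{prop}\label{stek}
The set $\cM_*$ is dense in every orbit of $so(n)\oplus so(n)$ with $\rank s=\rank t=2k$. The map $\widehat\psi$ is Poisson and is a local symplectomorphism on each leaf. It takes $\widehat H$ to
\begin{equation}\label{Hs}
\tfrac12\tr\bigl(\pi\T A\pi+K_1X\T A\pi+aS_1-\hat a^{-1}S_2\bigr).
\end{equation}
On the orbit where $s^3=-\alpha^2s$ and $t^3=-\hat\alpha^2t$, the target leaf is $T^*\Gr(k,n)$ and the Hamiltonian is natural:
\begin{equation}\label{Hs0}
\tfrac12\tr(\Pi\T A\Pi)+\tfrac12\alpha^2\tr(X\T AX)-\tfrac12\hat\alpha^2\tr\bigl((X\T A^{-1}X)^{-1}\bigr),\qquad X\T\Pi=0 .
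\end{equation}
\end{prop}

\begin{proof}
Fix $t$. Since $Z$ has rank $2k$, there is a frame in which it has the form (\ref{blocks}) with $B_0=(E,0)$, where $E$ is invertible and upper triangular. Choose $s$ in its orbit with $K=0$ and $B=(0,\diag(\alpha_1,\dots,\alpha_k))$. If the first nonzero entry of $u\in\mathbb C^k$ is $u_i$, then the $i$th entry of $u\T B(\lambda)$ is $u_iE_{ii}\ne0$. So $B(\lambda)$ always has rank $k$, and the orbit meets $\cM_*$. Density follows because $\cM_*$ is given by $\det\Lambda\T\Lambda\ne0$.

Apply (\ref{gauge}), without $\varepsilon$, to $s$ and to $t$ in their frames, and use (\ref{theta}). The symplectic form of the orbit is then the sum of the forms of the two leaves of $\cW$ and of the differential of (\ref{Pi}). Each of these leaves has dimension $k(k+1)$ less than the corresponding orbit of $SO(n)$, while $\dim T^*\Gr(k,n)=2k(k+1)$. The dimensions therefore agree, and we conclude as in Proposition \ref{main}(a).

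Put $Y=A^{1/2}\widehat V\hat a^{-1/2}$, so that $Z=XY\T-YX\T$. Since
\[
\dd\widehat X=A^{-1/2}\,\dd X\,\hat a^{-1/2}+\widehat X\hat a^{1/2}\dd\hat a^{-1/2},
\]
the matrix $V+A^{-1}Y$ satisfies (\ref{pi}) and so equals $\pi$. Moreover,
\begin{align*}
\langle s,Z\rangle&=\tr(V\T Y)+\tfrac12\tr(K_1X\T Y),\\
-\tfrac12\tr(As^2)&=\tfrac12\tr\bigl(V\T AV+K_1X\T AV+aS_1\bigr).
\end{align*}
Adding these and using $\tr(Y\T A^{-1}Y)=\tr(\hat a^{-1}S_2)$ gives (\ref{Hs}).

On the special orbit, the block computation of Proposition \ref{newton} gives $K_1=K_2=0$, $S_1=\alpha^2$ and $S_2=\hat\alpha^2$. Hence $\pi=\Pi$, and (\ref{Hs}) becomes (\ref{Hs0}).
\end{proof}

For $n=3$, every orbit with $s,t\neq0$ is special. The Steklov top on $so(4)$ is thus mapped, without a change of time, to the particle with Hamiltonian
\[
\frac12(\pi,A\pi)+\frac{|s|^2}2\,(x,Ax)-\frac{|t|^2}{2\,(x,A^{-1}x)},\qquad |x|=1,\quad(x,\pi)=0 .
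\]
Coordinates giving Newton equations for this top were asked for at the end of Section 5 of \cite{Ts04}. The coordinates above do this for the Riemannian metric on the sphere with cometric $(\pi,A\pi)$, which in general is not the round one.

\section{Concluding remarks}

K\"otter's vector is the simplest case of an invariant of a skew-symmetric pencil, namely the isotropic subspace of its Kronecker block. In every odd dimension, this subspace defines the position of a particle on the Grassmannian. The body is recovered from the particle through the isotropic subspaces of a second, symmetric pencil.

The results have three limits. First, for $k\ge2$ we obtain Newton equations without internal variables only on the orbits of Proposition \ref{newton} and on the special orbits of Proposition \ref{stek}. We do not know whether another choice of variables removes them on generic orbits. Second, for even $n$ we obtain a reduction and not a Poisson map, and we have not considered orbits with $\rank P<2k$. Third, we do not construct separated variables for $k\ge2$. Proposition \ref{inverse} shows that, in odd dimension, any explicit solution of the particle system lying in $\psi(\cM_0)$ gives one for the body by algebraic operations.

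\end{document}
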